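\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{qu}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{rmk}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Pos}{Pos}
\DeclareMathOperator{\Pow}{Pow}
\DeclareMathOperator{\Tow}{Tow}
\DeclareMathOperator{\Spl}{Split}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\qq}{\mathfrak{q}}

\title[Positive theory of solvable and 3-manifold groups]{Positive theory and equations \\ in solvable groups and 3-manifold groups}
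\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gray and Levine showed that the Diophantine problem is undecidable in Nil manifold groups. For Sol manifold groups they observed that the full first-order theory is undecidable, by the theorem of Ershov, Romanovskii and Noskov on solvable groups. We prove that this theorem already holds for quantified systems of equations, with no negation and no constants: a finitely generated virtually solvable group has decidable positive theory if and only if it is virtually abelian. As a consequence we classify the compact $3$-manifolds whose groups have decidable positive theory. Among closed orientable manifolds the exceptions are exactly the Nil and Sol manifolds. We also reduce Hilbert's tenth problem to the Diophantine problem of any Sol manifold group, subject to an unproved hypothesis on the prime factors of a linear recurrence. Finally, we give negative answers to two questions of Gray and Levine about single equations.
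\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Aschenbrenner, Friedl and Wilton \cite{AFW} asked whether every $3$-manifold group has a decidable Diophantine problem and a decidable first-order theory. Gray and Levine \cite{GL} showed that both answers are negative for Nil manifolds, and proposed classifying the $3$-manifold groups for which these problems are decidable. The other solvable geometry is less well understood.

\begin{qu}[{\cite[Section 6.1]{GL}}]\label{qu:sol}
Is the Diophantine problem decidable in the fundamental group of a closed Sol manifold?
\end{qu}

The first-order theory of such a group is undecidable. Indeed, Ershov \cite{Ershov}, Romanovskii \cite{Romanovskii} and Noskov \cite{Noskov} proved that a finitely generated virtually solvable group has decidable first-order theory only when it is virtually abelian. One would like to know how much of this undecidability is visible in equations. The part of the first-order theory that is built from equations without negation is called the \emph{positive theory}.

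\begin{qu}\label{qu:pos}
Which solvable groups, and which $3$-manifold groups, have decidable positive theory?
\end{qu}

Our main result and its corollary answer Question~\ref{qu:pos} for finitely generated groups. In this paper the Diophantine problem allows constants and the positive theory does not.

\vspace{1.5mm}
\noindent\textbf{Theorem~A.}
\emph{Let $G$ be a finitely generated virtually solvable group. Then the following are equivalent:
\begin{enumerate}
\item $G$ is virtually abelian;
\item the positive theory of $G$ is decidable;
\item there is an algorithm deciding the truth in $G$ of sentences
\[
\mathsf Q_1X_1\cdots \mathsf Q_nX_n\;\big((w_1=1)\wedge\cdots\wedge(w_r=1)\big),
\]
where $\mathsf Q_i\in\{\forall,\exists\}$ and the $w_j$ are words in $X_1^{\pm1},\dots,X_n^{\pm1}$.
\end{enumerate}}

\vspace{1.5mm}
\noindent\textbf{Corollary~B.}
\emph{Let $M$ be a compact $3$-manifold. The positive theory of $\pi_1(M)$ is undecidable if and only if $\pi_1(M)$ is virtually solvable and not virtually abelian. For closed orientable $M$ this happens precisely when $M$ is a Nil or Sol manifold.}
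\vspace{1.5mm}

We do not settle Question~\ref{qu:sol} unconditionally. We show that systems of equations over a Sol manifold group become undecidable when one variable is universally quantified (Proposition~\ref{prop:oneforall}). We then show that only an improbable arithmetic coincidence could make them decidable without that quantifier.

A closed Sol manifold is finitely covered by a torus bundle whose monodromy $\varphi\in \mathrm{SL}_2(\Z)$ has trace at least $3$. Put
\[
T_j=|\det(\varphi^j-I)|.
\]
For $j\geq1$ this is the order of the torsion in the first homology of the $j$-fold cyclic cover of the bundle. Write $\log_k$ for the $k$-fold iterated logarithm.

\vspace{1.5mm}
\noindent\textbf{Theorem~C.}
\emph{Let $M$ be a closed Sol manifold, with $T_j$ as above. At least one of the following holds.
\begin{enumerate}
\item Hilbert's tenth problem over $\Z$ is reducible to the Diophantine problem in $\pi_1(M)$, which is therefore undecidable.
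\item For every prime $\ell$, every power $m$ of $\ell$ and all $h,k\geq1$, there are infinitely many positive integers $n$ with the following property: whenever $n\leq j\leq n+h$ and $\ell\nmid T_j$, every prime factor of $T_j$ larger than $\log_k n$ is congruent to $\pm1$ modulo $m$.
\end{enumerate}}
\vspace{1.5mm}

For example, if $\varphi$ has trace $3$ then $T_j$ is $L_j^2$ for odd $j$ and $5F_j^2$ for even $j$, where $L_j$ and $F_j$ are the Lucas and Fibonacci numbers. An algorithm for equations in this group would force the existence of infinitely many blocks of a million consecutive indices, starting at $n$, in which every prime factor above $\log\log\log n$ of every odd term is $\pm1$ modulo $2^{100}$. We conjecture that alternative (2) never holds; see Remark~\ref{rmk:heuristic}.

Gray and Levine also ask whether single equations are decidable in all $3$-manifold groups, and whether their solution sets are always EDT0L \cite[Section 5]{GL}. In Section~\ref{sec:other} we point out that a theorem of Bogopolski gives negative answers to both.

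We now place these results in the literature. Merzlyakov \cite{Merzlyakov} showed that a positive sentence true in a non-abelian free group is true in every group, and Makanin \cite{Makanin} showed that this common theory is decidable. Merzlyakov's theorem was extended to many groups acting on trees by Casals-Ruiz, Garreta and de la Nuez Gonz\'alez \cite{CGN}, and to all acylindrically hyperbolic groups by Andr\'e and Fruchter \cite{AF}. The decidable half of Corollary~B is a consequence of this work.

On the solvable side, the closest earlier results are those of Garreta, Miasnikov and Ovchinnikov \cite{GMO}. Using equations with constants, they interpret a ring of algebraic integers in each finitely generated virtually nilpotent group that is not virtually abelian, and in each virtually polycyclic group that is not virtually metabelian. By \cite{KP,ABHS} these groups have undecidable Diophantine problem. Their results do not cover Sol groups, and they pose the case of $\OO\rtimes\OO^*$, for $\OO$ real quadratic, as a problem. Undecidability is also known for non-abelian free solvable groups \cite{GMO} and for many wreath products, including $\Z\wr\Z$ (see \cite{Dong,CM}), while the lamplighter group is listed as open in \cite{CM}. Theorem~A applies to all of these groups.

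Several of our tools are borrowed. Passing to quotients by definable normal subgroups, and reading exponents from divisibility between elements $t^n-1$, are standard in the model theory of solvable groups. The congruence \eqref{eq:derivative} is familiar from work on Hilbert's tenth problem, and Dong \cite{Dong} uses such congruences for $\Z\wr\Z$. The main new step in Theorem~A is a positive formula for the relation ``$u$ is a power of $t$'' that works in every rank and characteristic (Lemma~\ref{lem:pow}). We verify it by Kummer theory, in the spirit of the support problem \cite{CS}. Theorem~C was suggested by the olympiad fact that $2^n-1$ divides a number of the form $x^2+9$ exactly when $n$ is a power of $2$. Cornelissen and Zahidi \cite{CZ} earlier derived undecidability results over $\Q$ from a comparable conjecture on elliptic divisibility sequences.

\section{Preliminaries}\label{sec:prelim}

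\subsection{Notation}
For a group $G$ we write $G^e$ for the subgroup generated by the $e$th powers, $G^{(j)}$ for the derived series and $\gamma_j(G)$ for the lower central series. If $G$ is finitely generated and virtually solvable, then each $G^e$ with $e\geq1$ has finite index, and each subgroup of finite index contains some $G^e$.

The \emph{$d$-part} of a positive integer is its largest divisor composed of primes dividing $d$. A \emph{global field} is a finite extension of $\Q$ or of $\mathbb F_p(x)$. If $\pp$ is a non-archimedean prime of such a field, then $v_\pp$ is its valuation, $N\pp$ is the order of its residue field, and $\ord_\pp(w)$ is the multiplicative order of a $\pp$-adic unit $w$ modulo $\pp$.

\subsection{Equations and positive theory}
The \emph{Diophantine problem} in a finitely generated group $G$ asks whether a given finite system of equations with constants has a solution. A subset of $G^n$ is \emph{equationally definable} if it is a projection of the solution set of such a system.

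A \emph{positive formula} is built from equations without constants using $\wedge$, $\vee$, $\forall$ and $\exists$. The positive theory $\Pos(G)$ is the set of positive sentences true in $G$. These sentences remain true in every quotient of $G$. None of the formulas that we construct uses $\vee$, so all our positive sentences can be put in the form appearing in Theorem~A(3).

\begin{lem}\label{lem:quotient}
Let $G$ be a group, let $e\geq1$ and $j\geq0$, and let $C$ be the centraliser in $G$ of $(G^e)^{(j)}$. Then $\Pos(G/C)$ is reducible to $\Pos(G)$.
\end{lem}

\begin{proof}
Define words by $\delta_0=X^e$ and $\delta_{i+1}=[\delta_i(\bar X),\delta_i(\bar Y)]$, with $\bar X$ and $\bar Y$ disjoint. The set of values of $\delta_j$ is closed under conjugation, and by induction it generates $(G^e)^{(j)}$. Replace each equation $w=1$ in a sentence by $\forall\bar Z\,([w,\delta_j(\bar Z)]=1)$. The new sentence holds in $G$ exactly when the old one holds in $G/C$.
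\end{proof}

In a finitely generated virtually abelian-by-nilpotent group every word has finite width \cite[Chapter 2]{Segal}. So if $G$ is finitely generated, and virtually metabelian or virtually nilpotent, then each of $G^e$, $(G^e)'$ and $\gamma_3(G^e)$ is the set of values of a single word. In positive formulas we may therefore assert membership in these subgroups, and we may let either kind of quantifier range over them.

\subsection{Sources of undecidability}
Besides the undecidability of Hilbert's tenth problem over $\Z$ \cite{Mat}, we use two results. For $n>1$ and $x,y\in\Z$, write $x\mid_n y$ if $y\in x\Z[1/n]$.

\begin{theorem}[Denef \cite{Denef}]\label{thm:denef}
Fix $n>1$. No algorithm decides whether a finite system of conditions $L(\bar x)\mid_n L'(\bar x)$, where $L,L'$ are integer polynomials of degree at most one, has an integer solution.
\end{theorem}

\begin{theorem}[Koymans--Pagano \cite{KP}; Alp\"oge--Bhargava--Ho--Shnidman \cite{ABHS}]\label{thm:KP}
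The set $\Z$ is Diophantine in the ring of integers of every number field.
\end{theorem}

Denef's relation has a positive description:
\begin{equation}\label{eq:denef}
x\mid_n y\quad\Longleftrightarrow\quad y\in x\Z+(1+nm)\Z\ \text{ for all } m\in\Z .
\end{equation}
Indeed, $x\mid_n y$ says that every divisor of $x$ coprime to $n$ divides $y$. Each $\gcd(x,1+nm)$ is such a divisor, and each such divisor divides $1+nm$ for some $m\in n\Z$. This also shows that it is enough to test $m\in n\Z$ in \eqref{eq:denef}.

\subsection{Units in global fields}
We need a specialisation theorem and a standard bound from Kummer theory.

\begin{theorem}[{\cite{GS}; see also \cite[Chapter 9]{Lang}}]\label{thm:special}
Let $R$ be a finitely generated integral domain and $\Gamma$ an infinite finitely generated subgroup of $R^*$. There is a ring homomorphism from $R$ to a global field under which the image of $\Gamma$ has the same torsion-free rank as $\Gamma$.
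\end{theorem}

\begin{theorem}\label{thm:kummer}
Let $K$ be a global field and let $U\leq K^*$ be free abelian of finite rank $\rho$. There is an integer $C$ such that $[K(\mu_N,U^{1/N}):K(\mu_N)]\geq N^\rho/C$ for all $N\geq1$ not divisible by $\operatorname{char}K$.
\end{theorem}

For number fields see \cite{PS}. In characteristic $p$, the group $U$ embeds in the divisor group $\mathcal D$ of $K\overline{\mathbb F}_p$. By Kummer theory the degree is at least the order of the image of $U$ in $\mathcal D/N\mathcal D$, so one may take for $C$ the order of the torsion subgroup of $\mathcal D/U$.

Results like the next lemma are known for number fields \cite{Perucca}. We prove the form that we need.

\begin{lem}\label{lem:orders}
Let $K$ and $U$ be as in Theorem~\ref{thm:kummer}. Let $\psi\colon U\to\Z/m\Z$ be a homomorphism, and let $d$ be a positive multiple of $m$ not divisible by $\operatorname{char}K$. There are infinitely many primes $\pp$ of $K$ such that, for every $w\in U$, the $d$-part of $\ord_\pp(w)$ equals the order of $\psi(w)$.
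\end{lem}

\begin{proof}
Put $B=C!$. Let $c_0$ be the norm of a prime of $K$ whose residue characteristic does not divide $d$. Choose a power $c>1$ of $c_0^B$ that is congruent to $1$ modulo the $d$-part of $mB$. Let $g$ be the $d$-part of $c-1$, and put $N=gd$ and $L=K(\mu_N,U^{1/N})$. Fix a primitive $N$th root of unity $\zeta$. By choosing $N$th roots of a basis of $U$, fix also a homomorphism $w\mapsto w^{1/N}$ from $U$ to $L^*$.

These choices identify $\Gal(L/K)$ with a subgroup of index at most $C$ in
\[
\Hom(U,\Z/N\Z)\rtimes\Gal(K(\mu_N)/K).
\]
Such a subgroup contains every $B$th power. The map $\zeta\mapsto\zeta^{c_0}$ is a Frobenius element, so $\zeta\mapsto\zeta^c$ is a $B$th power in the second factor. Lift $\psi$ to $\tilde\psi\colon U\to\Z$ and put $\kappa=\frac{c-1}{m}\tilde\psi$. The $d$-part of $B$ divides $(c-1)/m$ and the rest of $B$ is invertible modulo $N$, so $\kappa$ is a multiple of $B$ in the first factor. Hence there is $\sigma\in\Gal(L/K)$ with
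\[
\sigma(\zeta)=\zeta^c,\qquad \sigma(w^{1/N})=\zeta^{\kappa(w)}w^{1/N}\quad(w\in U).
\]

By Chebotarev's theorem, infinitely many primes $\pp$ of $K$ lie below a prime $\mathfrak P$ of $L$ with Frobenius $\sigma$. Discard the finitely many at which $N$ or some element of $U$ is not a unit. Then $N\pp\equiv c\pmod{gd}$, so $N\pp-1=ge$ with $e$ coprime to $d$. Raising the congruence $(w^{1/N})^{N\pp-1}\equiv\zeta^{\kappa(w)}$ to the power $d$ gives
\[
w^e\equiv\big(\zeta^{d(c-1)/m}\big)^{\tilde\psi(w)}\pmod{\mathfrak P}.
\]
Since $\zeta^d$ has order $g$, the root of unity in brackets has order $m$. So the order of $w^e$ modulo $\pp$ is the order of $\psi(w)$. It is also the $d$-part of $\ord_\pp(w)$.
\end{proof}

\section{Virtually metabelian groups that are not virtually nilpotent}\label{sec:metab}

This section proves the following case of Theorem~A, which includes the Sol manifold groups and the lamplighter group.

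\begin{proposition}\label{prop:metab}
Let $G$ be finitely generated and virtually metabelian, but not virtually nilpotent. Then $\Pos(G)$ is undecidable.
\end{proposition}

Choose $e$ such that $H=G^e$ is metabelian. Then $A=H'$ is a finitely generated $\Z[H/A]$-module, which we write additively. Let $R$ be the image of $\Z[H/A]$ in $\End(A)$, and let $Q_0\leq R^*$ be the image of $H$. The ring $R$ is commutative and finitely generated. Let $J_1,\dots,J_n$ be its minimal prime ideals, and choose $N$ with $(J_1\cap\dots\cap J_n)^N=0$.

Let $\rho$ be the largest torsion-free rank of the image of $Q_0$ in any $(R/J_j)^*$. If $\rho$ were $0$, a subgroup of finite index in $H$ would map into $1+(J_1\cap\dots\cap J_n)$, and so would be nilpotent. Thus $\rho\geq1$. By Theorem~\ref{thm:special} there is a homomorphism $r\mapsto\bar r$ from $R$ to a global field $K$ such that $\bar Q_0$ has rank $\rho$. Call a prime $\pp$ of $K$ \emph{good} if $v_\pp\geq0$ on $\bar R$. All but finitely many primes are good, and we fix one of them, $\qq_0$.

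Let $Q=\{q^k:q\in Q_0\}$, where $k\geq1$ is divisible enough that:
\begin{itemize}
\item $Q$ is free abelian, of rank $s$ say, and its image in each $(R/J_j)^*$ is torsion-free;
\item $U=\bar Q$ is free abelian of rank $\rho$, and its elements are congruent to $1$ modulo $\qq_0$.
\end{itemize}

We write formulas whose variables range over $Q$. In $G$ such a variable is represented by $X^k$, with $X$ ranging over $H$. Let $f$ and $g$ be Laurent polynomials in these variables with integer coefficients. If $a$ is a variable ranging over $A$, then $fa$ is given by a group word. Hence the following conditions are expressed by positive formulas in $G$:
\begin{align*}
f=0\ &:\quad \forall a\in A\ (fa=0),\\
f\preceq g\ &:\quad \forall a\in A\ \exists b\in A\ (ga=fb).
\end{align*}
The first says that $f=0$ in $R$, so it includes equations between elements of $Q$.

\begin{lem}\label{lem:div}
Let $f,g\in R$. If $g\in fR$ then $f\preceq g$. If $f\preceq g$ then $v_\pp(\bar g)\geq v_\pp(\bar f)$ for every good prime $\pp$.
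\end{lem}

\begin{proof}
The first statement is clear. If $gA\subseteq fA$ then, since $A$ is finitely generated and faithful, the determinant trick gives $g^r+c_1fg^{r-1}+\dots+c_rf^r=0$ for some $r\geq1$ and $c_i\in R$. If $v_\pp(\bar g)<v_\pp(\bar f)$, the image in $K$ of the first term has strictly smaller valuation than all the others, which is impossible.
\end{proof}

For $t,u\in Q$, let $\Pow(t,u)$ be the formula
\[
\forall v\ \exists w\ \big((v-1\preceq w-1)\wedge(v-t\preceq w-u)\big).
\]

\begin{lem}\label{lem:pow}
If $u\in\langle t\rangle$ then $\Pow(t,u)$ holds. If $\Pow(t,u)$ holds then $\bar u\in\langle\bar t\rangle$.
\end{lem}

\begin{proof}
If $u=t^i$ with $i\in\Z$, take $w=v^i$.

Now suppose that $\Pow(t,u)$ holds. Let $\psi\colon U\to\Z/m\Z$ be a homomorphism with $\psi(\bar t)=0$, where $m\geq1$ is not divisible by $\operatorname{char}K$. We claim that $\psi(\bar u)=0$.

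Apply Lemma~\ref{lem:orders} with $d=m$ to get a good prime $\pp$, and put $d_1=\ord_\pp(\bar t)$. Apply it again with $d=md_1$ to get a good prime $\qq$. This is allowed because $d_1$ divides $N\pp-1$. Since $\psi(\bar t)=0$, the number $d_2=\ord_\qq(\bar t)$ is coprime to $d_1$. Moreover, $\psi$ kills every element of $U$ that is $1$ modulo $\pp$, and every element that is $1$ modulo $\qq$.

Take $v=t^j$ with $j\equiv0\pmod{d_1}$ and $j\equiv1\pmod{d_2}$, and let $w$ be a witness for this $v$. Then $\bar v\equiv1\pmod\pp$ and $\bar v\equiv\bar t\pmod\qq$. By Lemma~\ref{lem:div}, $\bar w\equiv1\pmod\pp$ and $\bar w\equiv\bar u\pmod\qq$. Hence $\psi(\bar u)=\psi(\bar w)=0$, as claimed.

In characteristic zero, the claim shows that $\bar u$ is trivial in the finitely generated abelian group $U/\langle\bar t\rangle$. In characteristic $p$, it shows that $\bar u$ has order $p^a$ there for some $a\geq0$. Suppose $a\geq1$. As $U$ is torsion-free, $\langle\bar t,\bar u\rangle$ is infinite cyclic, with a generator $z$ such that $\bar t=z^{p^a}$ and $\bar u=z^b$, where $p\nmid b$. Taking $v=t$ in the formula forces $\bar w=\bar u$, and so $v_{\qq_0}(\bar u-1)\geq v_{\qq_0}(\bar t-1)$. Since $z\equiv1\pmod{\qq_0}$, this reads
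\[
v_{\qq_0}(z-1)\geq p^a\,v_{\qq_0}(z-1).
\]
This contradicts $0<v_{\qq_0}(z-1)<\infty$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:metab}]
Let $\Sigma$ be a system of conditions $L_l\mid_2L'_l$ in integer unknowns $x_1,\dots,x_r$. Take variables $t_1,\dots,t_s,X_1,\dots,X_r$ ranging over $Q$. For $L=c_0+\sum c_ix_i$ write $\hat L=t_1^{c_0}\prod X_i^{c_i}$. Let $\Phi(t_1,\dots,t_s)$ be the formula asserting that there exist $X_1,\dots,X_r$ such that $\Pow(t_1,X_i)$ holds for all $i$, and
\begin{multline*}
\forall v\ \exists v_1,\dots,v_s\ \Big[(v=v_1\cdots v_s)\wedge\bigwedge_{i=1}^s\Pow(t_i,v_i)\\
\wedge\bigwedge_l\exists y,z\ \big(\Pow(\hat L_l,y)\wedge\Pow(t_1v_1^2,z)\wedge(\hat L'_l=yz)\big)\Big].
\end{multline*}
This formula has two properties.

(a) \emph{If $\Sigma$ has a solution and $t_1,\dots,t_s$ is a basis of $Q$, then $\Phi$ holds.} Put $X_i=t_1^{x_i}$, and let the $v_i$ be the components of $v$ in this basis. Then $v_1=t_1^m$ for some $m$, and \eqref{eq:denef} supplies $y$ and $z$.

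(b) \emph{If $\Phi$ holds and $\bar t_i=1$ for all $i>\rho$, then $\Sigma$ has a solution.} By Lemma~\ref{lem:pow} the elements $\bar t_1,\dots,\bar t_\rho$ generate $U\cong\Z^\rho$, so they form a basis. By the same lemma $\bar X_i=\bar t_1^{\,x_i}$ for some integers $x_i$. Given $m\in\Z$, take $v=t_1^m$. Then $\bar v_1=\bar t_1^{\,m}$, and the last clause gives $L'_l(x_1,\dots,x_r)\in L_l(x_1,\dots,x_r)\Z+(1+2m)\Z$. By \eqref{eq:denef} the $x_i$ solve $\Sigma$.

We have no constants with which to name a suitable basis, so we use one tuple for each minimal prime. Take variables $t_{j,i}$ for $1\leq j\leq n$ and $1\leq i\leq s$. Let $\Theta$ be the conjunction of the equations
\[
\big((t_{1,i_1}-1)\cdots(t_{n,i_n}-1)\big)^N=0\qquad(\rho<i_1,\dots,i_n\leq s),
\]
which is empty if $s=\rho$. Consider the sentence
\begin{equation}\label{eq:sentence}
\exists (t_{j,i})\ \Big(\Theta\wedge\bigwedge_{j=1}^n\Phi(t_{j,1},\dots,t_{j,s})\Big).
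\end{equation}

Suppose $\Sigma$ has a solution. The image of $Q$ in $(R/J_j)^*$ is free abelian of rank at most $\rho$. So $Q$ has a basis $t_{j,1},\dots,t_{j,s}$ with $t_{j,i}-1\in J_j$ for $i>\rho$. These bases satisfy $\Theta$ by the choice of $N$, and \eqref{eq:sentence} holds by (a).

Conversely, suppose \eqref{eq:sentence} holds. Since $K$ is a field, $\Theta$ implies that for some $j$ we have $\bar t_{j,i}=1$ for all $i>\rho$. Then $\Sigma$ has a solution by (b). The sentence \eqref{eq:sentence} is computable from $\Sigma$, so Theorem~\ref{thm:denef} completes the proof.
\end{proof}

\section{Virtually nilpotent groups and proof of the main result}\label{sec:nilp}

With constants, the virtually nilpotent case follows from \cite{GMO} and Theorem~\ref{thm:KP}. As in \cite{GMO}, we work with endomorphisms that are self-adjoint for the commutator map. The next lemma lets us dispense with constants.

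\begin{lem}\label{lem:ring}
Let $E$ be a non-zero unital ring whose additive group is free abelian of finite rank. No algorithm decides whether a finite system of non-commutative polynomial equations with integer coefficients has a solution in $E$.
\end{lem}

\begin{proof}
Let $J$ be the radical of $E\otimes\Q$, choose $N$ with $J^N=0$, and write $(E\otimes\Q)/J=B_1\times\dots\times B_n$ with each $B_j$ simple. If $B_j$ has dimension $r_j^2$ over its centre $K_j$, put $D_j=r_j[K_j:\Q]$. For every $b\in B_j$ the algebra $K_j[b]$ has dimension at most $D_j$ over $\Q$. So if $\Q[b]$ is a field of degree $D_j$, then it contains $K_j$ and is its own centraliser in $B_j$.

Each $B_j$ has an element $a_j$ generating a field of degree $D_j$: write $B_j=M_r(\Delta)$ with $\Delta$ a division algebra, and take an extension of degree $r$ of a maximal subfield of $\Delta$. Adding integers to the $a_j$ and then multiplying them by a common integer, we may assume that their minimal polynomials $m_j$ are distinct and that $(a_1,\dots,a_n)$ is the image of some $a\in E$. Then $m_j\in\Z[Y]$. Put $e_j=\prod_{i\neq j}m_i$, and let $\OO_j$ be the ring of integers of $\Q(a_j)$.

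Given an integer polynomial $F$, we can compute for each $j$ a system $\Sigma_j$ with coefficients in $\Z[a_j]$ such that
\begin{itemize}
\item if $F$ has an integer zero, then $\Sigma_j$ has a solution in $\Z[a_j]$;
\item if $\Sigma_j$ has a solution in $\OO_j$, then $F$ has an integer zero.
\end{itemize}
Indeed, Theorem~\ref{thm:KP} gives a system over $\OO_j$ that is solvable exactly when $F$ has an integer zero. Choose $\delta\geq1$ with $\delta\OO_j\subseteq\Z[a_j]$, and $k$ larger than every valuation of $\delta$ in $\OO_j$. Replace each unknown $\xi$ by $X/\delta$, clear denominators, and add an equation $X^k=\delta^{k-1}Z$ with a new unknown $Z$. For $\xi\in\OO_j$, both $X=\delta\xi$ and $Z=\delta\xi^k$ lie in $\Z[a_j]$. Conversely, if $X,Z\in\OO_j$ satisfy the new equation, then $X/\delta$ has valuation greater than $-1$ at every prime, and so lies in $\OO_j$.

Write the equations of $\Sigma_j$ as $P(a_j,\bar X_j)=0$, where $P$ has integer coefficients and the tuples of unknowns $\bar X_j$ are disjoint. Consider the following system over $E$, with one further unknown $Y$:
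\[
(m_1\cdots m_n)(Y)^N=0,\qquad XY=YX\ \text{ for every unknown }X,\qquad \big(e_j(Y)P(Y,\bar X_j)\big)^N=0,
\]
where the last equation is imposed for all $j$ and all $P$ in $\Sigma_j$.

If $F$ has an integer zero, put $Y=a$ and lift solutions of the $\Sigma_j$ to $\Z[a]$. Every expression that is raised to the power $N$ then vanishes in each $B_i$, and so lies in $J$. Thus the system is solved.

Conversely, take a solution in $E$ and project it to a factor $B_i$ with $D_i$ least. Let $b$ be the image of $Y$. Its minimal polynomial is divisible by some $m_j$ and has degree at most $D_i\leq D_j$. So it equals $m_j$, and $D_i=D_j$. Thus $\Q[b]\cong\Q(a_j)$ is its own centraliser in $B_i$, and it contains the images of all the unknowns. These images are integral over $\Z$, as they come from $E$. Since $\Q[b]$ is a field and $e_j(b)\neq0$, we obtain a solution of $\Sigma_j$ in $\OO_j$. Hence $F$ has an integer zero.
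\end{proof}

\begin{proposition}\label{prop:nilp}
Let $G$ be finitely generated and virtually nilpotent, but not virtually abelian. Then $\Pos(G)$ is undecidable.
\end{proposition}

\begin{proof}
Choose $e$ such that $H=G^e$ is torsion-free nilpotent. The group $W=H'/\gamma_3(H)$ is infinite, since otherwise $H'$ would be finite and hence trivial. Let $f(x,y)$ be the image of $[x,y]$ in $W\otimes\Q$, and let $V$ be the quotient of $H$ by $\{x:f(x,H)=0\}$. Then $V\cong\Z^s$ with $s\geq1$, and $f$ is a non-degenerate bilinear map on $V$. If $k$ is the order of the torsion subgroup of $W$, the condition $f(x,y)=f(x',y')$ says that $([x,y][x',y']^{-1})^k\in\gamma_3(H)$. It is therefore positive.

Let $S$ be the additive group of all $\phi\in\End(V)$ such that $f(\phi x,y)=f(x,\phi y)$ for all $x,y$. It contains the identity. Let $E$ be the ring generated by $S$. As $E$ is finitely generated additively, there is $r$ such that every element of $E$ is a sum of $r$ products of $r$ elements of $S$. By Lemma~\ref{lem:ring}, it is therefore undecidable whether a system of non-commutative integer polynomial equations has a solution in $S$.

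Take such a system in unknowns $\phi_1,\dots,\phi_n$. Write its equations as $\sum_\omega c_{l,\omega}\omega=0$, where $\omega$ runs over the monomials of degree at most some $D\geq1$. Introduce variables $x_{i,\omega}$ ranging over $H$, for $1\leq i\leq s$. Consider the sentence stating that for all $x_{1,1},\dots,x_{s,1}$ there exist values of the remaining variables such that
\begin{align}
f(x_{i,\phi_j\omega},\,x_{i',\omega'})&=f(x_{i,\omega},\,x_{i',\phi_j\omega'})&&\text{for all }i,i',j\text{ and all }\omega,\omega'\text{ of degree}<D,\label{eq:adj}\\
f\Big(\prod_\omega x_{i,\omega}^{c_{l,\omega}},\,x_{i',1}\Big)&=0&&\text{for all }i,i',l.\label{eq:rel}
\end{align}

If the system has a solution in $S$, the sentence is true: let $x_{i,\omega}$ represent $\omega x_{i,1}\in V$.

Conversely, suppose the sentence is true, and let the $x_{i,1}$ represent a basis of $V$. Define $\phi_j\in\End(V)$ by $\phi_jx_{i,1}=x_{i,\phi_j}$. Equation \eqref{eq:adj} with $\omega=\omega'=1$ shows that $\phi_j\in S$. With only $\omega'=1$, it then gives $f(x_{i,\phi_j\omega},x_{i',1})=f(\phi_jx_{i,\omega},x_{i',1})$ for all $i'$. By non-degeneracy and induction, $x_{i,\omega}=\omega x_{i,1}$ in $V$. Now \eqref{eq:rel} says that the $\phi_j$ solve the system.
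\end{proof}

\begin{proof}[Proof of Theorem~A]
Finitely generated virtually abelian groups have decidable first-order theory \cite{Ershov}, so (1) implies (2). Clearly (2) implies (3).

Suppose $G$ is not virtually abelian. Let $d=d(G)\geq2$ be the least derived length of a solvable subgroup of finite index. We show by induction on $d$ that (3) fails. Recall that none of our reductions uses disjunction. If $d=2$, apply Proposition~\ref{prop:metab} or Proposition~\ref{prop:nilp}.

Let $d\geq3$. Choose $e$ such that $G^e$ has derived length $d$, and put $A=(G^e)^{(d-1)}$. Since $A$ is abelian, the quotient $G_1=G/C_G(A)$ has $d(G_1)<d$. If $G_1$ is not virtually abelian, we are done by induction and Lemma~\ref{lem:quotient}.

Otherwise there is $e'$ such that $H=G^{e'}$ satisfies $H'\leq C_G(A)$. Then $A\leq C_G(H')$, so $G_2=G/C_G(H')$ has $d(G_2)<d$. If $G_2$ were virtually abelian, some subgroup $H_0$ of finite index in $H$ would satisfy $H_0'\leq C_G(H')$. Then $H_0$ would be metabelian, contrary to $d\geq3$. So $G_2$ is not virtually abelian, and we again conclude by induction and Lemma~\ref{lem:quotient}.
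\end{proof}

\section{The Diophantine problem in Sol manifold groups}\label{sec:sol}

Let $G$ be the fundamental group of a closed Sol manifold. It is torsion-free and has a subgroup $G_0=A\rtimes\langle t\rangle$ of finite index, where $A\cong\Z^2$ and $t$ acts by the matrix $\varphi$ of Theorem~C. Let $\lambda>1$ be an eigenvalue of $\varphi$, and let $\OO=\Z+\Z\omega$ be the ring of integers of $\Q(\lambda)$. For $n\in\Z$ write $[n]=\lambda^n-1$. The norm of $[n]$ has absolute value $T_n=\lambda^n+\lambda^{-n}-2$. For $x\neq0$ and $n\in\Z$ we have
\begin{equation}\label{eq:derivative}
[nx]/[x]\equiv n\pmod{[x]}.
\end{equation}

Call a relation on $\Z$ \emph{definable} if its image under $n\mapsto t^n$ is equationally definable in $G$.

\begin{lem}\label{lem:soldef}
Linear equations with integer coefficients are definable, and so is divisibility in $\Z$. If $f$ and $g$ are Laurent polynomials over $\OO$, the relation
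\[
f(\lambda^{n_1},\dots,\lambda^{n_r})\mid g(\lambda^{n_1},\dots,\lambda^{n_r})\quad\text{in }\OO
\]
is definable.
\end{lem}

\begin{proof}
The centraliser $C_G(t)$ is torsion-free and contains $\langle t\rangle$ with finite index $k$, so it is cyclic. Thus $\langle t\rangle$ is the set of $k$th powers in $C_G(t)$, and is equationally definable. This gives linear equations.

The group $A_0=C_G(A)$ is equationally definable and torsion-free, and $A$ is central of finite index in it. So $A_0$ is abelian, and it is a $\Z[\lambda]$-submodule of $A\otimes\Q\cong\Q(\lambda)$. Choose $\delta\geq1$ with $\delta\OO\subseteq\Z[\lambda]$. Then $I=\delta A_0+\delta\omega A_0$ is equationally definable, and it is a non-zero fractional ideal of $\OO$. After multiplying $f$ and $g$ by $\delta$, we may assume their coefficients lie in $\Z[\lambda]$, so that their actions on $I$ are given by group words in $t,t^{n_1},\dots,t^{n_r}$. Now $f\mid g$ is equivalent to $gI\subseteq fI$, which can be tested on a $\Z$-basis of $I$.

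Finally, $x\mid y$ if and only if $[x]\mid[y]$. This is clear if $x=0$ or $x\mid y$. Otherwise $y\equiv r\pmod x$ with $0<r<|x|$, and then $[y]\equiv[r]\pmod{[x]}$ with $0<T_r<T_x$.
\end{proof}

\begin{proposition}\label{prop:oneforall}
No algorithm decides the truth in $G$ of sentences $\exists\bar X\,\forall Y\,\exists\bar Z\ \mathcal E$, where $Y$ is a single variable and $\mathcal E$ is a system of equations with constants.
\end{proposition}

\begin{proof}
Choose $e>1$ with $G^e\leq G_0$. For each $Y\in G$ there is a unique $m$ with $Y^e\in A_0t^m$, and the set of pairs $(Y,t^m)$ is equationally definable. Every $m\in e\Z$ occurs. Now apply Lemma~\ref{lem:soldef}, Theorem~\ref{thm:denef} and \eqref{eq:denef}, with $n=e$.
\end{proof}

To remove the universal quantifier we need two more definable relations. Fix a prime $\ell$, and write $\exp_k$ for the $k$-fold iterated exponential.

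\begin{lem}\label{lem:tower}
For each $k\geq1$ there is a definable relation $\Tow_k(x,P)$ such that:
\begin{enumerate}
\item $\Tow_k(x,P)$ implies $x\neq0$ and $|P|>\exp_k(|x|)$;
\item if $x\neq0$, then $\Tow_k(x,\ell^\gamma)$ holds for all sufficiently large even $\gamma$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $F(u)=\lambda^{u/2}-1$. Choose an integer $c\geq1$ such that $F(u)\geq2u$ and $F(F(u))\geq \exp(u)$ for all $u\geq c$. Put $s=2k+1$. Let $\Tow_k(x,P)$ assert that there are $x_0,\dots,x_s$ and $P'$ with
\[
x_0=cx,\qquad [x_i]^2\mid[x_{i+1}]\ \ (i<s),\qquad x_s\mid P-P',\qquad \ell P'\mid P,\qquad \ell+1\mid P-1.
\]

Suppose these conditions hold. The last gives $P\neq0$, and the one before it then gives $0<|P-P'|<2|P|$. Since $x_i\mid x_{i+1}$ and $x_s\mid P-P'$, no $x_i$ is zero. By \eqref{eq:derivative}, $[x_i]$ divides $x_{i+1}/x_i$. Taking norms gives $|x_{i+1}|\geq T_{x_i}^{1/2}\geq F(|x_i|)$. Hence $2|P|>|x_s|\geq2\exp_k(|x|)$, which proves (1).

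For (2), take $x_{i+1}=x_iT_{x_i}$. Write $x_s=\ell^\alpha x'$ with $\ell\nmid x'$, and choose $\beta\geq1$ with $\ell^\beta\equiv1\pmod{x'}$. For even $\gamma\geq\alpha+\beta$, take $P'=\ell^{\gamma-\beta}$.
\end{proof}

\begin{lem}\label{lem:split}
Let $\Phi_\mu$ be the $\mu$th cyclotomic polynomial. There is a definable relation $\Spl_\mu(x,y)$ which, for $y\neq0$, holds if and only if $[y]\mid[x]\Phi_\mu(\xi)$ for some $\xi\in\OO$.
\end{lem}

\begin{proof}
Let $d=\deg\Phi_\mu$ and put $\Psi(X,Y)=Y^d\Phi_\mu(X/Y)$. Require that there be multiples $n_0,n_1$ of $y$ with
\[
[y]^{d+1}\ \big|\ [x]\,\Psi\big([n_0]+\omega[n_1],\,[y]\big).
\]
This says that $[y]\mid[x]\Phi_\mu(\xi)$ for $\xi=([n_0]+\omega[n_1])/[y]$. By \eqref{eq:derivative}, such $\xi$ represent every residue class of $\OO$ modulo $[y]$.
\end{proof}

\begin{proof}[Proof of Theorem~C]
Suppose that (2) fails for some $\ell,m,h,k$. Then there is $n_0\geq1$ with the following property.
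\begin{itemize}
\item[$(*)$] For every $n\geq n_0$ there are $j\in[n,n+h]$ with $\ell\nmid T_j$, and a prime $q\mid T_j$, such that $q>\log_kn$ and $q\not\equiv\pm1\pmod m$.
\end{itemize}
We show that the relation $c=ab$ is definable. Together with linear equations, this reduces Hilbert's tenth problem to the Diophantine problem in $G$.

Put $\mu=\ell m$, and choose $D\geq1$ with $\lambda^D\equiv1\pmod{\ell\OO}$. Whether $\ell$ divides $T_j$ depends only on $\pm j$ modulo $D$. Let $\mathcal I$ be the set of integers $i$ with $|i|\leq h$ and $\ell\nmid T_i$. No element of $\mathcal I$ is divisible by $D$, since $T_0=0$. Choose $k'$ such that
\begin{equation}\label{eq:kprime}
\exp_{k'}(u)>n_0+\exp_k(\lambda^u)+(u+1)^2\qquad\text{for all }u\geq1.
\end{equation}
We claim that $c=ab$ if and only if there are integers $x,y,P$ satisfying:
\begin{enumerate}
\item[(i)] each of $2a+1$, $2b+1$, $2c+1$ divides $x$, and $\Tow_{k'}(x,P)$ holds;
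\item[(ii)] $P\mid y$, \ $P-1\mid y-a$, \ and $P-b\mid y-c$;
\item[(iii)] $\Spl_\mu(x,Dy+iP)$ holds for each $i\in\mathcal I$.
\end{enumerate}

\emph{Suppose first that $c=ab$.} Put
\[
x=\mu(2a+1)(2b+1)(2c+1)\prod_{i\in\mathcal I}(Da+i),
\]
which is non-zero. By Lemma~\ref{lem:tower} there is a power $P$ of $\ell$ satisfying (i). Put $y=aP$, so that (ii) holds.

For (iii), fix $i\in\mathcal I$ and put $j=Da+i$, so that $Dy+iP=Pj$. Let $\qq$ be a prime of $\OO$ dividing $[Pj]$. We have $[Pj]\equiv[j]^P\pmod{\ell\OO}$ and $\ell\nmid T_j$, so $\qq\nmid\ell$. There are two cases.

\textbf{Case 1:} $\mu\mid\ord_\qq(\lambda)$. Then $\OO/\qq$ contains a primitive $\mu$th root of unity. By Hensel's lemma, $\Phi_\mu$ has a root modulo every power of $\qq$.

\textbf{Case 2:} $\mu\nmid\ord_\qq(\lambda)$. This order divides $Pj$, and $P$ and $\mu$ are powers of $\ell$, so it divides $\mu j$ and hence $x$. Thus $\qq\mid[x]$. By \eqref{eq:derivative}, $[Px]/[x]\equiv P\not\equiv0\pmod\qq$. Therefore $v_\qq([Pj])\leq v_\qq([Px])=v_\qq([x])$.

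The Chinese remainder theorem now gives $\xi\in\OO$ with $[Pj]\mid[x]\Phi_\mu(\xi)$, which proves (iii).

\emph{Conversely, suppose that (i)--(iii) hold.} Then $x\neq0$, each of $|a|,|b|,|c|$ is at most $|x|$, and $|P|>\exp_{k'}(|x|)$. Put $z=y/P\in\Z$. We first show that
\begin{equation}\label{eq:zbound}
|z|\leq n_0+\exp_k(\lambda^{|x|}).
\end{equation}
We may assume that $n=D|z|$ is at least $n_0$. Take $j$ and $q$ from $(*)$, and note that $q\neq\ell$. We have $j=|Dz+i|$ for some $i\in\mathcal I$. Some prime $\qq$ above $q$ divides $[Dz+i]$, and so divides $[Dy+iP]$. By (iii), $\qq$ divides $[x]\Phi_\mu(\xi)$ for some $\xi\in\OO$.

If $\qq\mid\Phi_\mu(\xi)$, then $\xi$ has order $\mu$ modulo $\qq$. As $N\qq$ is $q$ or $q^2$, this gives $q^2\equiv1\pmod{\ell m}$. Hence $q\equiv\pm1\pmod m$, contrary to $(*)$. So $\qq\mid[x]$, and $\log_kn<q\leq T_x<\lambda^{|x|}$. This proves \eqref{eq:zbound}.

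By (ii), $P-1$ divides $z-a$. By \eqref{eq:kprime} and \eqref{eq:zbound}, $|P-1|>|z-a|$. Hence $z=a$ and $y=aP$. The last condition in (ii) now says that $P-b$ divides $ab-c$. By \eqref{eq:kprime}, $|P-b|>|ab-c|$, and so $c=ab$.
\end{proof}

\begin{rmk}\label{rmk:heuristic}
Our reason for expecting $(*)$ to hold is only heuristic. The usual random model gives $T_j$ about $\log j$ primitive prime factors. Suppose $j$ is coprime to $\ell$ and $m$ is large. The model then predicts that all these factors are $\pm1$ modulo $m$ with probability at most $j^{-1/2}$. If $\ell\nmid T_1$ and $h$ is large, each block $[n,n+h]$ contains at least three such indices with $\ell\nmid T_j$. Treating them as independent, the expected number of exceptional $n$ is bounded by a multiple of $\sum n^{-3/2}$, which is finite. We do not know how to prove $(*)$ for any $\varphi$.
\end{rmk}

\section{Other $3$-manifold groups}\label{sec:other}

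\subsection{The positive theory}

\begin{proof}[Proof of Corollary~B]
By Minasyan and Osin \cite[Theorem 2.8]{MO}, the group $G=\pi_1(M)$ is virtually polycyclic, or acylindrically hyperbolic, or acylindrically hyperbolic modulo an infinite cyclic normal subgroup. In the first case Theorem~A applies.

In the other two cases $G$ is not virtually solvable, and each positive sentence true in $G$ is true in an acylindrically hyperbolic quotient. By Andr\'e and Fruchter \cite{AF}, such a sentence is true in all groups. So $\Pos(G)$ equals the positive theory of a non-abelian free group \cite{Merzlyakov}, which is decidable \cite{Makanin}.

The last assertion follows from the classification of $3$-manifolds with virtually solvable fundamental group \cite[Section 1.11]{AFWbook}.
\end{proof}

\subsection{The single equation problem}
The following is a short consequence of known results. We record it because it answers both questions in \cite[Section 5]{GL}.

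\begin{proposition}
Let $M$ be the connected sum of the Heisenberg manifold and $S^1\times S^2$. The single equation problem in $\pi_1(M)$ is undecidable. Moreover, there is a single equation over $\pi_1(M)$ whose solution set is not EDT0L with respect to any computable normal form.
\end{proposition}

\begin{proof}
We have $G=\pi_1(M)=H*\Z$, where $H$ is the Heisenberg group, with centre $\langle z\rangle$. The group $G$ is torsion-free and acylindrically hyperbolic. Bogopolski \cite[Theorem A]{Bog} proved that in such a group every finite system has the same solutions as some single equation. In particular there is an equation $w(X,Y)=1$ whose only solution is $(1,1)$. By nesting $w$ we can effectively convert any system into a single equation with the same solutions.

Let $\mathcal K\subseteq\Z$ be recursively enumerable but not recursive. The ring $\Z$ is interpreted by equations on $\langle z\rangle\leq H$ \cite{DLS,GL}, and $H=C_G(z)$. By \cite{Mat}, there is therefore a single equation over $G$ such that the first coordinates of its solutions form the set $\{z^n:n\in\mathcal K\}$. Substituting $z^n$ for the first variable proves the first assertion.

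Suppose the solutions, written as normal forms separated by a marker $\#$, formed an EDT0L language. One can decide whether an EDT0L language meets a given regular language \cite{RS}. Applying this to the words whose first entry is the normal form of $z^n$ would decide membership in $\mathcal K$, which is impossible.
\end{proof}

\end{document}
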